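\documentclass[a4paper,fontsize=10pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\title{Morita equivalence classes of blocks\\ with defect group $D_{2^n}\ast C_{2^m}$}
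\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We classify the $2$-blocks with defect group $D_{2^n}\ast C_{2^m}$, for all $n\ge3$ and $m\ge2$, up to Morita equivalence over a complete discrete valuation ring. There are exactly three classes for $n=3$, six for $n=4$, and five for $n\ge5$. Each class contains a principal block and is determined by its Cartan matrix. Two such blocks are derived equivalent if and only if they have the same number of simple modules. This strengthens Sambale's determination of their numerical invariants.
\end{abstract}

\section{Introduction}

Let $R$ be a complete discrete valuation ring of characteristic $0$ whose residue field $F=R/(\pi)$ is algebraically closed of characteristic $2$. Its valuation $\nu$ is normalized by $\nu(2)=1$. Its quotient field $K$ is assumed to contain the $|G|$-th roots of unity for each of the finitely many groups $G$ being compared. Let $B$ be a block of $RG$ with defect group
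\[D=\langle x,y,z\mid x^{2^{n-1}}=y^2=z^{2^m}=[x,z]=[y,z]=1,\ yxy=x^{-1},\ x^{2^{n-2}}=z^{2^{m-1}}\rangle,\]
where $n\ge3$ and $m\ge2$. Thus $D\cong D_{2^n}\ast C_{2^m}\cong Q_{2^n}\ast C_{2^m}$. We write $h(\chi)$ for the height of $\chi\in\Irr(B)$ and $l(B)$ for the number of simple modules.

Sambale \cite{Sambale} computed $l(B)$ and the number of characters of each height. Starting from these numbers, we determine the algebra $B$ up to Morita equivalence. Theorem~\ref{main} says that $B$ is Morita equivalent to the principal block of $H\ast C_{2^m}$, where $H$ is $Q_{2^n}$, $\SL(2,q)$, $2.\PGL(2,q)$ or $2.A_7$. It gives an irredundant list, and also the derived equivalence classes.

The closest earlier results concern quaternion defect groups. There the blocks are tame, whereas ours are wild. Erdmann \cite{Erdmann} and Holm \cite{Holm} described those blocks over $F$, and Cabanes and Picaronny \cite{CP} constructed perfect isometries. For three simple modules, the lifts to $R$ were found by Holm, Kessar and Linckelmann \cite{HKL} and Eisele \cite{Eisele}, and Macgregor \cite{Macgregor} decided which algebras occur. Eaton, Eisele, Kessar, Linckelmann and Schaeffer Fry \cite{EEKLS} recently gave a finite, possibly redundant, list for all quaternion blocks. A proof of Donovan's conjecture has been announced in \cite{OpenAI}. It asserts finiteness of the number of classes, and we do not use it.

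We first compute the generalized decomposition numbers of $B$. They provide a central unit of order $2^m$, which reduces the problem to Puig's hyperfocal subalgebra and an extension of degree at most $2$. The hyperfocal subalgebra turns out to be of quaternion type (see \cite{HZZ} for the study of this subalgebra in a different setting). Its uniqueness over $R$ is proved in the spirit of \cite{HKL,Eisele}. The extension is pinned down by the squaring map on $B/(2B+[B,B])$; over a field, such invariants were applied to tame algebras in \cite{HZ}. Finally, we exclude one family by counting products of involutions, a method of Brauer \cite{Brauer}. Only this last step depends, through \cite{Macgregor}, on the classification of finite simple groups.

\section{Subsections}

Put $Z:=\langle z\rangle$, $T:=\langle x,z\rangle$, $z_0:=z^{2^{m-1}}$ and $z_1:=z^{2^{m-2}}$. Fix a maximal $B$-subpair $(D,b_D)$ with fusion system $\cF$, and denote the subpairs below it by $(U,b_U)$. We use the same symbol for a block and its idempotent. Until Section~\ref{last} we assume that $B$ is not nilpotent.

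\begin{Lemma}[{\cite[Lemmas 2.2--2.5, Lemma 3.1 and Theorem 3.4]{Sambale}}]\label{known}
Up to an automorphism of $D$, the system $\cF$ is generated by the inner automorphisms of $D$ and by automorphisms of order $3$, centralizing $Z$, of
\begin{itemize}
\item[(aa)] both $\langle x^{2^{n-3}},y,z\rangle$ and $\langle x^{2^{n-3}},xy,z\rangle$, or
\item[(ab)] only $\langle x^{2^{n-3}},xy,z\rangle$, where $n\ge4$.
\end{itemize}
The number $l:=l(B)$ is $3$ in case (aa) and $2$ in case (ab). There are $2^{m+1}$ irreducible characters of height $0$, $2^{m-1}(2^{n-2}-1)$ of height $1$, and $2^{m-1}(l-1)$ further ones, of height $n-2$.

The subsections $(u,b_u)$ are represented by the elements $u\in T$ modulo $u\mapsto u^y$ and, in case (ab), by the elements $u=yz^j$ with $0\le j<2^{m-1}$. The block $b_u$ has defect group $\C_D(u)$. For $u\in Z$ it has fusion system $\cF$. Otherwise it is nilpotent, and the generalized decomposition numbers at $u$ of the characters of height $0$ are units of $R$.
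\end{Lemma}

Hence the focal and hyperfocal subgroups of $\cF$ are both equal to
\[Q:=\langle x,yz_1\rangle\cong Q_{2^n}\ \text{ in case (aa)},\qquad Q:=\langle x^2,xyz_1\rangle\cong Q_{2^{n-1}}\ \text{ in case (ab)}.\]
Choose $\tau\in\Irr(T)$ such that $\tau(x)$ has order $2^{n-1}$ and $\omega:=\tau(z)$ has order $2^m$. Let $\rho:=\tau^D$ and $\lambda:=\det\rho$. Then $\lambda(x)=1$, $\lambda(y)=-1$, $\lambda(z)=\omega^2$ and $\overline\rho=\lambda^{-1}\rho$. Let $\kappa$ be the linear character of $D$ with $\kappa(x)=\kappa(y)=-1$ and $\kappa(z)=1$. The group $\Irr(D/Q)$ is $\langle\lambda\rangle$ in case (aa) and $\langle\lambda\rangle\times\langle\kappa\rangle$ in case (ab). Its elements and $\rho$ are $\cF$-stable.

A \emph{column} is an additive map $\mathbb Z\Irr(B)\to K$. Examples are the generalized decomposition numbers $d^u_\varphi$ for $\varphi\in\IBr(b_u)$, written $d^u$ if $l(b_u)=1$, and $\tr(a)\colon\chi\mapsto\chi(a)$ for $a\in B$. Let $M_u$ be the $R$-span of the $d^u_\varphi$. Since Brauer character tables are invertible over $R$, we have
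\[B/[B,B]\cong\tr(B)=\bigoplus_uM_u=:M.\]
Let $\cP$ be the $\mathbb Z$-span of the $d^1_\varphi$. It consists of all integral columns in $KM_1$.

For an $\cF$-stable generalized character $\eta$ of $D$, the Brou\'e--Puig construction \cite{BP} is an endomorphism $\chi\mapsto\eta*\chi$ of $\mathbb Z\Irr(B)$ such that $c(\eta*\chi)=\eta(u)c(\chi)$ for $c\in M_u$. Its adjoint is given by $\overline\eta$. In particular,
\begin{equation}\label{adj}
(\rho*\chi,\psi)=(\lambda*\chi,\rho*\psi).
\end{equation}

\begin{Lemma}\label{unit}
The group $\langle\lambda\rangle$ acts freely on $\Irr(B)$. For $u\in Z$, every column in $M_1$ is congruent modulo $\pi$ to a column in $\sum_{\lambda(v)=\lambda(u)}M_v$.
\end{Lemma}
\begin{proof}
Let $X$ be the sum of the $G$-conjugates of $ub_u$. As $u$ is $\cF$-conjugate only to itself, $\Br_D(X)b_D=ub_D$. So $X$ acts as a central unit on $B$. It acts on $\chi$ by the scalar $|G:\C_G(u)|\chi(ub_u)/\chi(1)$. These scalars are units and are congruent to each other modulo $\pi$. Passing from $\chi$ to $\lambda*\chi$ multiplies the scalar by $\lambda(u)$. Taking $u=z$ gives the first claim, and multiplying columns by $X$ gives the second.
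\end{proof}

\begin{Lemma}\label{signs}
There are signs $\epsilon(u)=\epsilon(u^y)$ for $u\in T\setminus Z$ with the following property. If $\xi\in\mathbb Z\Irr(T)$ vanishes on $Z$, then
\[\widehat\xi:=\sum_{\chi\in\Irr(B)}\Bigl(\frac1{|T|}\sum_{u\in T\setminus Z}\xi(u)\epsilon(u)\overline{d^u(\chi)}\Bigr)\chi\]
is a generalized character. Moreover, $(\widehat\xi,\widehat\eta)=(\xi,\eta+\eta^y)_T$ for any two such $\xi,\eta$.
\end{Lemma}
\begin{proof}
We use standard facts from \cite[\S\S28--30, 43, 50, 52]{Thevenaz}. Let $j$ lie in the unique local point of $T$ on $B$ associated with $b_T$. Let $U\le T$ with $U\not\le Z$. Then $b_U$ is nilpotent with defect group $T$ and source idempotent $\Br_U(j)$. Its source algebra over $F$ is $\End(V_U)\otimes FT$ for an indecomposable endo-permutation $F[T/U]$-module $V_U$. These modules are compatible with the Brauer construction and with conjugation by $y$, and
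\[\chi(uj)=(\dim V_{\langle u\rangle})\,d^u(\chi)\qquad(u\in T\setminus Z).\]

By \cite{Dade}, the Dade group of $T/U$ is the direct sum of the cyclic groups generated by the classes $\Omega_{T/U'}$ with $U\le U'<T$. The Brauer construction at a subgroup keeps the summands for which $U'$ contains that subgroup, and kills the others. For each $U'\not\le Z$ take the component of $V_{U'}$ belonging to $\Omega_{T/U'}$. The sum of these components is the class of a $y$-stable indecomposable endo-permutation $FT$-module $V$. For $U\not\le Z$ we have $\End(V)(U)\cong\End(V_U)$, because both are primitive $T$-algebras in the same class.

The lift of $V$ with determinant $1$ has a $y$-stable, integer-valued character $\beta$ of odd degree, and $\beta(u)=\epsilon(u)\dim V_{\langle u\rangle}$ for certain signs $\epsilon(u)$. Now $\beta$ is a unit of $\mathbb Z_{(2)}\Irr(T)$. Therefore $u\mapsto\chi(uj)/\beta(u)$ lies in this ring, and it equals $\epsilon(u)d^u(\chi)$ outside $Z$. So the coefficients of $\widehat\xi$ lie in $\mathbb Z_{(2)}$. They are also algebraic integers divided by $|T|$, hence they are integers. The last formula follows from the orthogonality relations.
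\end{proof}

We say that $\theta\in\Irr(T)$ has \emph{level} $j\in\mathbb Z/2^m$ if $\theta(z)=\omega^j$. Each level contains $2^{n-2}$ characters. Two of them are $y$-stable if $j$ is even, and none if $j$ is odd. A \emph{signed character} is an irreducible character multiplied by $\pm1$.

\begin{Lemma}\label{nonmajor}
There are pairwise orthogonal signed characters $\chi_\theta^+,\chi_\theta^-$ of height $0$ for $\theta=\theta^y$ and, if $n\ge4$, $\chi_\theta=\chi_{\theta^y}$ of height $1$ for $\theta\ne\theta^y$, such that
\begin{equation}\label{values}
\epsilon(u)d^u(\chi^\pm_\theta)=\theta(u),\qquad \epsilon(u)d^u(\chi_\theta)=\theta(u)+\theta^y(u)\qquad(u\in T\setminus Z).
\end{equation}
Put $\chi_\theta:=\chi_\theta^++\chi_\theta^-$ for $\theta=\theta^y$. Then $\chi_\theta-\chi_{\theta'}$ vanishes on the major subsections if $\theta$ and $\theta'$ have the same level. The remaining irreducible characters, called \emph{special}, have height $n-2$ and vanish on all nonmajor subsections. In case (ab), $|d^{yz^j}(\chi)|$ is $1$ if $h(\chi)=0$, and $0$ otherwise.
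\end{Lemma}
\begin{proof}
Let $i$ be a source idempotent associated with $(D,b_D)$, and recall that $\nu(\chi(i))=h(\chi)$ \cite[\S6.11]{LBook}. If $d^u(\chi)=0$ for all $u\in T\setminus Z$, then the character $u\mapsto\chi(ui)$ of $T$ vanishes outside $Z$. Its degree is then divisible by $|T:Z|=2^{n-2}$. So every character of height less than $n-2$ occurs in some $\widehat\xi$.

Let $n\ge4$ and $r:=2^{n-3}$. In a given level fix $\theta_0\ne\theta_0^y$, and let $\theta$ run through representatives of the other $\langle y\rangle$-orbits. The generalized characters $\widehat{\theta_0-\theta}$ have norm $3$ if $\theta=\theta^y$ and norm $2$ otherwise. Their mutual scalar products are $1$. So they have at most $r$ constituents altogether in an odd level, and at most $r+3$ in an even level. If the bound is attained, they have one signed constituent in common and are otherwise disjoint.

The sum of these bounds is $2^{m-1}(2r+3)$, which is the number of characters of height at most $1$. Thus all bounds are attained, and different levels have no common constituent. We can therefore write $\widehat{\theta-\theta'}=\chi_\theta-\chi_{\theta'}$, and Fourier inversion gives \eqref{values}.

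For $n=3$, each even level yields one generalized character of norm $4$, and the odd levels yield nothing. All $2^{m+1}$ characters of height $0$ occur, so we reach the same conclusion. The statements on heights follow from Lemma~\ref{known}.

Finally, in case (ab) the column $d^{yz^j}$ has norm $|\C_D(y)|=2^{m+1}$ and is nonzero on the $2^{m+1}$ characters of height $0$. For a nonzero cyclotomic integer $d$, the mean of the Galois conjugates of $|d|^2$ is at least $1$, with equality only if $|d|=1$. This proves the last claim.
\end{proof}

\section{The generalized decomposition numbers}

Write $\chi_1,\chi_2$ for the two characters $\chi^\pm_\theta$ with $\theta=1_T$, and $\chi_3,\chi_4$ for those with $\theta=\kappa|_T$. We give $\chi_\theta$ and $\chi_\theta^\pm$ the level of $\theta$.

\begin{Proposition}\label{table}
The notation can be chosen such that, up to signs, $\Irr(B)$ consists of the characters $\lambda^j*\chi$ with $0\le j<2^{m-1}$, where $\chi$ runs through
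\[\chi_1,\dots,\chi_4,\qquad\chi_\theta\ \ (\theta\ne\theta^y\text{ of level $0$ or $1$}),\qquad\psi_1,\dots,\psi_{l-1}.\]
Here \eqref{values} holds, and the $\psi_i$ are special signed characters, as is $\chi_\tau$ if $n=3$. Give the $\psi_i$ level $1$, and let $\lambda$ raise levels by $2$. Then:
\begin{enumerate}[(i)]
\item $\cP$ consists of the $\lambda$-invariant columns
\[\begin{array}{ccccccc}
\chi_1&\chi_2&\chi_3&\chi_4&\chi_\theta&\psi_1&\psi_2\\\hline
\frac{c_0+c_1+c_2}2&\frac{c_0-c_1-c_2}2&\frac{c_0+c_1-c_2}2&\frac{c_0-c_1+c_2}2&c_0&c_1&c_2
\end{array}\]
with integers $c_i$ of even sum. In case (ab), omit $\psi_2$ and $c_2$.
\item In case (ab) we have $\kappa*\chi_1=\chi_3$, $\kappa*\chi_2=\chi_4$, $\kappa*\chi_\theta=\chi_{\kappa\theta}$ and $\kappa*\psi_1=\psi_1$. The values of $d^y$ on $\chi_1,\dots,\chi_4$ are $\pm(1,-1,-1,1)$.
\item Let $\zeta\in\Z(KB)$ act as $\omega^j$ on the characters of level $j$. Then $\zeta M_u=M_{uz}$ for all $u$.
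\end{enumerate}
\end{Proposition}
\begin{proof}
\textbf{Step 1: the action of $\rho$.}
Let $m^u_{\chi\psi}$ be the contribution of $(u,b_u)$ to $(\chi,\psi)$. Thus $(\eta*\chi,\psi)=\sum_u\eta(u)m^u_{\chi\psi}$. Let $\chi$ have height $0$, and let $\psi,\psi'$ be special. Lemma~\ref{nonmajor} gives
\[(\rho*\psi,\rho*\psi')=4(\psi,\psi'),\qquad(\rho*\chi,\rho*\chi)=4-\sum_{u\notin Z}\frac{4-|\rho(u)|^2}{|\C_D(u)|}=l,\]
where $u$ runs through representatives of the subsections.

Let $\eta$ be the sum of the elements of $\langle\lambda\rangle$. Then $0=(\eta*\chi,\psi)=2^{m-1}(m^1_{\chi\psi}+m^{z_0}_{\chi\psi})$, and so $(\rho\eta*\chi,\psi)=2^{m+1}m^1_{\chi\psi}$. This integer is odd, because $\nu(|D|m^1_{\chi\psi})=h(\psi)=n-2$ (see \cite[Chapter 3]{Navarro}).

By \eqref{adj}, $\rho*\psi$ is therefore a sum of four signed characters of height $0$, one from each $\lambda$-orbit. Likewise $\rho*\chi$ has exactly one constituent in each special orbit. For $n\ge4$ it has exactly one further constituent, and by \eqref{values} the level of this constituent exceeds that of $\chi$ by $1$.

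The character $\gamma:=\chi_1+\chi_2-\chi_3-\chi_4$ vanishes on the major subsections. Twice the ordinary decomposition row of $\psi$ is a signed sum of the rows of $\chi_1,\dots,\chi_4$. Adding the zero row of $\gamma$, we see that the row of $\psi$ is an integral combination of these four rows. By the description of $\rho*\chi$ and Lemma~\ref{nonmajor}, the same holds for every row of the decomposition matrix. So the four rows have rank $l$ modulo $2$.

\textbf{Step 2: the constituents of $\rho*\psi$ have a common level.}
By \eqref{values}, the part of $\rho*\psi$ in any one level vanishes on the subsections in $T\setminus Z$. So it has an even number of terms, and for $n\ge4$ it is a combination of differences $\chi^+_\theta-\chi^-_\theta$. In case (ab) we have $\kappa*\psi=\psi$, while $\kappa$ interchanges the two pairs in each even level. This proves the claim in that case.

Suppose that the claim fails in case (aa). After translating $\psi$ by a power of $\lambda$, we have $\rho*\psi=\delta+\lambda^j*\delta'$ with $\lambda^j\ne1$. Here $\delta$ and $\delta'$ involve complementary pairs among $\chi_1,\dots,\chi_4$, and both vanish on the nonmajor subsections.

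Put $\alpha:=(\delta+\delta'+\gamma)/2\in\mathbb Z\Irr(B)$. Then $\psi-\alpha$ vanishes on the $2$-regular elements, and so $c(\psi)\equiv c(\alpha)\pmod\pi$ for all $c\in M$. Choose $u\in Z$ with $\lambda^j(u)=-1$. If $v\in Z$, $\lambda(v)=\lambda(u)$ and $c\in M_v$, then
\[\tau(v)c(\psi)=c(\alpha)-c(\delta').\]
Hence $c(\delta')\equiv0\pmod\pi$. By Lemma~\ref{unit}, this congruence also holds for all $c\in M_1$. So the decomposition row of $\delta'$ is even, and then so is that of $\delta$. This contradicts the rank found in Step~1.

\textbf{Step 3: the labels.}
Give $\psi$ the level one less than that of $\rho*\psi$. By \eqref{adj}, the special constituents of $\rho*\chi_i$ are those of level $1$. The vectors $((\rho*\chi_i,\psi))_{i=1}^4$ belonging to these $\psi$ have entries $\pm1$ and are pairwise orthogonal. They are also orthogonal to $(1,1,-1,-1)$ and, if $n\ge4$, to $(1,1,1,1)$. In case (ab) we number the characters such that $\chi_3=\kappa*\chi_1$. For suitable signed characters $\psi_i$, and $\xi_i$ of level $1$, we get
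\begin{equation}\label{rho}
\begin{aligned}
\rho*\chi_1&=\xi_1+\psi_1+\psi_2,&\rho*\chi_2&=\xi_2-\psi_1-\psi_2,\\
\rho*\chi_3&=\xi_3+\psi_1-\psi_2,&\rho*\chi_4&=\xi_4-\psi_1+\psi_2,
\end{aligned}
\end{equation}
with $\psi_2$ omitted in case (ab).

For $n=3$ the $\xi_i$ coincide, and we call this character $\chi_\tau$. For $n\ge5$, \eqref{values} forces $\xi_1=\xi_2=\chi_\tau$ and $\xi_3=\xi_4=\chi_{\kappa\tau}$. For $n=4$, \eqref{values} also allows $-\chi_{\kappa\tau}$ in place of $\chi_\tau$, and $-\chi_\tau$ in place of $\chi_{\kappa\tau}$. But $\chi_1+\chi_2$ and $\chi_3+\chi_4$ have the same nonzero degree, so this replacement occurs for all four $\xi_i$ or for none. We may rename the characters such that it does not occur. The labels in the other levels are obtained by applying $\lambda$.

\textbf{Step 4: the lattices.}
Let $u=z^a$ and $c\in KM_u$. By \eqref{rho} and Lemma~\ref{nonmajor}, $\zeta^{-a}c$ has the form displayed in (i), with $c_i\in K$. Since $\dim KM_u=l$, all such columns occur. This proves (i) and shows that $M_u\subseteq\zeta^aM_1$.

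Part (i) also applies to the block $b_u$, so the Cartan matrices of $b_u$ and $B$ have the same determinant. The matrix over $\mathbb Z[\omega]$ expressing the $\zeta^{-a}d^u_\varphi$ in a basis of $\cP$ is therefore invertible. Thus $M_u=\zeta^aM_1$.

In case (ab), the action of $\kappa$ follows from \eqref{values} and the fact that $\kappa$ preserves degrees. The column $d^{yz^a}$ changes sign under $\kappa$. It is orthogonal to $d^{xz_1z^a}$, which transforms in the same way under $\lambda$. Hence its values on $\chi_1,\dots,\chi_4$ are a unit multiple of $(1,-1,-1,1)$. This gives (ii). Together with \eqref{values}, it completes the proof of (iii).
\end{proof}

In terms of these labels, $M$, $\cP$ and the action of $\Irr(D/Q)$ depend only on $n$, $m$ and the case. The Cartan form on $\cP$ is $2^{m-1}\mathfrak q$, where
\[\mathfrak q(c):=2^{n-2}c_0^2+2c_1^2+2c_2^2.\]
Every isometry of $(\cP,\mathfrak q)$ is composed of sign changes of coordinates and permutations of coordinates with equal coefficients. This is seen from the vectors with $\mathfrak q=4$ in case (aa), and with $\mathfrak q=8$ in case (ab). All isometries are induced by changes of labels which preserve each $M_u$, the levels and the action of $\Irr(D/Q)$. Indeed, we can
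\begin{itemize}
\item negate all signed characters;
\item negate the $\psi_i$ and interchange $\chi_1\leftrightarrow\chi_2$, $\chi_3\leftrightarrow\chi_4$;
\item in case (aa), interchange $\psi_1\leftrightarrow\psi_2$, $\chi_3\leftrightarrow\chi_4$;
\item in case (aa), negate $\psi_2$ and interchange $\chi_1\leftrightarrow\chi_3$, $\chi_2\leftrightarrow\chi_4$, $\chi_\theta\leftrightarrow\chi_{\kappa\theta}$;
\item for $n=3$, interchange $\chi_\tau\leftrightarrow\psi_1$, $-\chi_2\leftrightarrow\chi_4$.
\end{itemize}

\section{The hyperfocal subalgebra}

An $F$-algebra is of \emph{quaternion type} if it is symmetric, indecomposable and tame of infinite type, its Cartan matrix is nonsingular, and $\Omega^4N\cong N$ for all indecomposable nonprojective modules $N$.

We shall tilt source algebras, so we list the properties that we need. Let $W:=D/Q$. An $R$-order $A=\bigoplus_{w\in W}A_w$ which is a crossed product of $\Lambda:=A_1$ with $W$ is called \emph{admissible} if the following conditions hold.
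\begin{itemize}
\item[(A1)] $KA$ is split semisimple, and its signed characters are labeled as in Proposition~\ref{table}. The action of $\Irr(W)$ defined by the grading is the one given there. Moreover, $\tr(A)=M$, and the columns $\tr(e)$ of the idempotents $e$ generate $\cP$.
\item[(A2)] $A$ has an $\Irr(W)$-invariant symmetrizing form $s=\sum s_\chi\chi$ with $\nu(s_\chi)=h(\chi)-(n+m-1)$. Here $h(\chi)$ is the height belonging to the label.
\item[(A3)] $F\otimes\Lambda$ is of quaternion type.
\item[(A4)] In case (ab), let $p\in\cP$ have coordinates $(0,2)$. Then $\tr(a)\in d^y+2M$ implies $\tr(a^2)\in p+2M$ for $a\in A$.
\end{itemize}

\begin{Lemma}\label{adm}
A source algebra $A$ of $B$ is admissible.
\end{Lemma}
\begin{proof}
By \cite{PuigHyp}, $A$ has a $D$-stable unitary subalgebra $\Lambda$ containing $Q$ such that $A=\bigoplus_{u\in D/Q}\Lambda u$. The resulting action of $\Irr(W)$ on characters is the $*$-construction \cite[Theorem 1.1]{LFoc}. This gives (A1), and (A2) holds with $s_\chi=\chi(1)/|G|$.

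For (A4), let $j$ be a primitive idempotent of $R\C_G(y)b_y$. Then $\tr(yj)=d^y$. The column $\tr((yj)^2)=\tr(j)\in\cP$ is entrywise congruent to $d^y$ modulo $2$, so it lies in $p+2\cP$. Now (A4) follows, because squaring is well defined on $B/(2B+[B,B])\cong M/2M$.

It remains to prove (A3). By (A2), $\Lambda$ is symmetric. It is indecomposable: $1$ is primitive in $A^D$, so $D$ permutes the blocks of $\Lambda$ transitively, and $\Br_D(1)\ne0$, so $D$ fixes one of them.

As an $RQ$-bimodule, $\Lambda$ is a summand of $A$. Hence it is a sum of bimodules $RQ\otimes_{RU}{}_\varphi RQ$ with $U\le Q$ and $\varphi\colon U\to Q$ injective. One of these is $RQ$, since $\Br_Q(1)\ne0$. The multiplication map $A\otimes_{RD}A\to A$ splits as a map of bimodules \cite[\S6.4]{LBook}. Taking components of degree $1$ shows that $\Lambda\otimes_{RQ}\Lambda\to\Lambda$ splits. Thus $\overline\Lambda:=F\otimes\Lambda$ is separably equivalent to $FQ$, and so it is tame of infinite type \cite{Peacock}.

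The splitting also makes $\Lambda/[\Lambda,\Lambda]$ a summand of $\Lambda/[RQ,\Lambda]$. The latter is $R$-free, since $\Lambda$ is a permutation module under conjugation by $Q$. Nonconjugate primitive idempotents are linearly independent in $\overline\Lambda/[\overline\Lambda,\overline\Lambda]$, and therefore also in $K\Lambda/[K\Lambda,K\Lambda]$. So the decomposition matrix of $\Lambda$ over a splitting field has independent columns, and the Cartan matrix is nonsingular.

Let $\xi\in\mathrm H^4(Q,\mathbb F_2)$ be the periodicity class. On each nontrivial subgroup it restricts to the only nonzero class of degree $4$. By the bimodule structure of $\Lambda$, the functor $\overline\Lambda\otimes_{FQ}-$ on $FQ$-modules therefore commutes with multiplication by $\xi$. For a $\overline\Lambda$-module $N$, consider the stable morphism
\[N\longrightarrow\overline\Lambda\otimes_{FQ}N\xrightarrow{\ 1\otimes\xi\ }\Omega^{-4}(\overline\Lambda\otimes_{FQ}N)\longrightarrow\Omega^{-4}N,\]
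where the outer maps are the splitting and the multiplication. Its restriction to $Q$ is multiplication by $\xi$, which is a stable isomorphism. Its cone is thus projective over $FQ$, and by the splitting it is projective over $\overline\Lambda$. Hence $N\cong\Omega^{-4}N$ in the stable category.
\end{proof}

Let $A$ be admissible. Self-duality gives
\begin{equation}\label{center}
\Z(A)=\{v\in\Z(KA):vM\subseteq M\}.
\end{equation}
So $\zeta\in\Z(A)$, and $\zeta$ is homogeneous of degree $zQ$. Put $\Gamma:=\Lambda$ in case (aa) and $\Gamma:=\Lambda\oplus A_{yQ}$ in case (ab). With $\zeta_0:=\zeta^{2^{m-1}}\in\Lambda$ we obtain
\begin{equation}\label{split}
A\cong\Gamma[X]/(X^{2^{m-1}}-\zeta_0).
\end{equation}
The irreducible characters of $\Gamma$ are the restrictions of those of levels $0$ and $1$. The element $\zeta_0$ acts on them as $1$ and $-1$ respectively, and the Cartan form of $\Gamma$ is $\mathfrak q$. Since $W$ is a $2$-group, primitive idempotents of $\Lambda$ remain primitive in $A$, and the simple $A$-modules correspond to the $W$-orbits of simple $\Lambda$-modules.

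In case (ab), $\kappa$ fixes exactly two characters of $\Gamma$, namely $\psi_1$ and the $\chi_\theta$ with $\theta(x)^2=-1$. Over a splitting field, each of them restricts to a sum of two $W$-conjugate characters of $\Lambda$. The other characters restrict irreducibly.

We use the following part of Erdmann's classification \cite[Chapter VII and the tables]{Erdmann}. An algebra of quaternion type has at most three simple modules. Suppose that it has three and that all its Cartan invariants are even, which excludes the families $Q(3\mathcal A)_1$ and $Q(3\mathcal C)$. Then there is a form $r_0c_0^2+r_1c_1^2+r_2c_2^2$ with positive integers $r_i$ such that the basic algebra has one of two shapes.
\begin{itemize}
\item[(K)] It is in the family $Q(3\mathcal K)$. Its Cartan matrix is the Gram matrix of $(0,1,1),(1,1,0),(1,0,1)$. The quiver has one arrow $a_{ij}$ for each ordered pair $i\ne j$, and no loops. The paths $(a_{ij}a_{ji})^ka_{ij}$ span the space of paths from $i$ to $j$. The products $a_{01}a_{12}a_{20}$ and $a_{02}a_{21}a_{10}$ are nonzero.
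\item[(S)] It is in one of the families $Q(3\mathcal A)_2$, $Q(3\mathcal B)$, $Q(3\mathcal D)$. Its Cartan matrix is the Gram matrix of $(2,0,0),(1,1,0),(1,0,1)$. The quiver is $1\rightleftarrows0\rightleftarrows2$, possibly with loops at $1$ and $2$.
\end{itemize}

\begin{Lemma}\label{types}
Let $A$ be admissible. Then $\Lambda$ has three simple modules. After a change of labels, the projective indecomposable $A$-modules have the following coordinates in $\cP$:
\[\begin{array}{c|c|c|c}
\text{type}&\text{case (aa)}&\text{case (ab)}&\text{shape of }F\otimes\Lambda\\\hline
\mathcal K&(0,1,1),(1,1,0),(1,0,1)&(0,2),(1,1)&\text{(K)}\\
\mathcal A&(2,0,0),(1,1,0),(1,0,1)&(2,0),(1,1)&\text{(S)}\\
\mathcal B\ (n\ge4)&(0,2,0),(1,1,0),(0,1,1)&\text{none}&\text{(S)}
\end{array}\]
In each entry the first vector belongs to the vertex $0$.
\end{Lemma}
\begin{proof}
In case (aa) the Cartan form of $\Lambda$ is $\mathfrak q$. So the Cartan invariants and the $r_i$ are even. Comparing determinants gives $r_0r_1r_2=2^n$. The bilinear form belonging to $\mathfrak q/2$ has rank $2$ modulo $2$, so at least two of the $r_i$ equal $2$. Thus the $r_i$ are $2^{n-2},2,2$ in some order.

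Consider case (ab). If a simple $\Lambda$-module is $W$-stable, then the column of its idempotent is even on the two $\kappa$-fixed characters, so both its coordinates are even. Such vectors do not generate $\cP$. Hence there is one stable simple module, numbered $0$, and two conjugate ones, numbered $1$ and $2$. Let $P$ and $P'$ be the corresponding vectors of $\cP$. The coordinates of $P$ are even and those of $P'$ are odd.

Use $\mathfrak q$ also for the bilinear form with $\mathfrak q(c,c)=\mathfrak q(c)$. The Cartan invariants $C_{ij}$ of $\Lambda$ satisfy
\[2C_{00}=\mathfrak q(P),\qquad2C_{01}=2C_{02}=\mathfrak q(P,P'),\qquad C_{11}+C_{12}=\mathfrak q(P')\equiv2\pmod4.\]
Moreover, $C_{11}-C_{12}$ is half the norm of the difference of the decomposition columns $1$ and $2$. Only the constituents of the two $\kappa$-fixed characters contribute, so it is a sum of two odd squares. It follows that all $C_{ij}$ are even.

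In either shape we now have $r_1=r_2$ and $2r_0+r_1\equiv2\pmod4$, with $r_0=C_{12}$ even. The Cartan determinant of $\Gamma$ is $8r_0r_1=2^{n+1}$. Hence $r_1=r_2=2$ and $r_0=2^{n-3}$.

In both cases the Cartan matrix of $\Gamma$ is the Gram matrix of one of the listed bases of $\cP$. The claim follows, since every isometry of $\cP$ comes from a change of labels.
\end{proof}

\section{Uniqueness of the orders}

Replacing $A$ by $eAe$ for a suitable idempotent $e\in\Lambda$, we assume that $\Lambda$ is basic, with $1=e_0+e_1+e_2$. This preserves admissibility.

Let $A$ have type $\mathcal K$, and write $|Q|=2^d$. By Proposition~\ref{table} and (A2), the irreducible characters of $\Lambda$ have the following decomposition rows and coefficients $\tilde s_\chi$ in $s|_\Lambda$:
\[\begin{array}{c|ccccccc}
\chi&\alpha_0&\alpha_1&\alpha_2&\St&\beta_1&\beta_2&\chi\in J_{12}\\\hline
\text{row}&100&010&001&111&110&101&011\\
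-\nu(\tilde s_\chi)&d&d&d&d&2&2&d-1
\end{array}\]
Here $J_{12}$ is a set of $2^{d-2}-1$ characters. In case (ab), the two $\kappa$-fixed characters restrict to $\alpha_1+\alpha_2$ and $\beta_1+\beta_2$. Their constituents have different rows and so are not Galois conjugate over $K$. Hence $K\Lambda$ is split.

Put $J_{0j}:=\{\beta_j\}$, $J_{ji}:=J_{ij}$ and $I_{ij}:=J_{ij}\cup\{\St\}$. We regard central elements of $K\Lambda$ as functions on its irreducible characters. The primitive central idempotents $\varepsilon_\chi$ satisfy $\tilde s_\chi^{-1}\varepsilon_\chi\in\Lambda$ by self-duality. Lift the arrows to elements $a_{ij}\in e_i\Lambda e_j$. Then $a_{ij}a_{ji}=\xi_{ij}e_i$ with $\xi_{ij}=\xi_{ji}\in K^{I_{ij}}$. Let $E_{ij}:=R[\xi_{ij}]\subseteq K^{I_{ij}}$ and $t_{ij}:=\xi_{ij}(\St)$.

\begin{Lemma}\label{structure}
Let $A$ have type $\mathcal K$, and let $i\ne j$.
\begin{enumerate}[(i)]
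\item We have $e_i\Lambda e_j=E_{ij}a_{ij}$. The lattice $E_{ij}\xi_{ij}$ is dual to $E_{ij}$ with respect to the weights $\tilde s_\chi$.
\item The rings $E_{01}$ and $E_{02}$ consist of the pairs in $R^2$ which are congruent modulo $2$. Moreover, $\nu(t_{01})=\nu(t_{02})=d-1$, $\nu(t_{12})=2$ and $a_{01}a_{12}a_{20}\in2^dR^\times\varepsilon_{\St}e_0$.
\item $\Z(\Lambda)$ contains the function $\mu_{ij}$ which equals $\xi_{ij}-t_{ij}$ on $I_{ij}$, equals $-t_{ij}$ at $\alpha_i$ and $\alpha_j$, and vanishes elsewhere. The ring $E_{12}$ is the restriction of $\Z(A)\cap\Lambda$ to $I_{12}$.
\item Every automorphism of $\Lambda$ which is trivial on $\Z(\Lambda)$ is inner.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The first claim follows from (K) and Nakayama's lemma. The second expresses that $s$ pairs $e_i\Lambda e_j$ and $e_j\Lambda e_i$ perfectly.

(ii) The ring $E_{0j}$ consists of the pairs congruent modulo $\varpi:=\xi_{0j}(\beta_j)-t_{0j}$. Its dual is generated by $\varpi^{-1}(\tilde s_{\beta_j}^{-1},-\tilde s_{\St}^{-1})$. By (i), the entries of $\xi_{0j}$ have valuations $2-\nu(\varpi)$ and $d-\nu(\varpi)$. Since $d>2$, we get $\nu(\varpi)=2-\nu(\varpi)$, so $\nu(\varpi)=1$.

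Each of the two triangles in (K) lies in $\Lambda\cap K\varepsilon_{\St}e_0=2^dR\varepsilon_{\St}e_0$. Being nonzero modulo $\pi$, it generates this module. The product of the two triangles gives $\nu(t_{01}t_{12}t_{02})=2d$.

(iii) Let $k$ be the third vertex. By (ii), $t_{ij}\varepsilon_\chi\in\Lambda$ for $\chi\in J_{ik}\cup J_{jk}$. Hence
\[\mu_{ij}=a_{ij}a_{ji}+a_{ji}a_{ij}-t_{ij}(e_i+e_j)+\sum_{\chi\in J_{ik}\cup J_{jk}}t_{ij}\varepsilon_\chi(e_i+e_j)\in\Lambda.\]
The element $\mu_{12}$ is $W$-invariant, and its restriction generates $E_{12}$. Conversely, $\Z(\Lambda)$ restricts into $E_{12}$ by (i).

(iv) We may assume that the automorphism fixes the $e_i$. Then it is trivial on each $e_i\Lambda e_i$. So it multiplies $a_{ij}$ by some $u_{ij}\in E_{ij}^\times$, where $u_{ji}=u_{ij}^{-1}$ and $(u_{01}u_{12}u_{20})(\St)=1$. After conjugating by an element of $\sum R^\times e_i$, we have $u_{ij}(\St)=1$ for all $i,j$. Then $u_{ij}=1+f(\mu_{ij})$ on $I_{ij}$ for some $f\in XR[X]$. Conjugation by $1+f(\mu_{ij})e_i$ multiplies $a_{ij}$ by $u_{ij}$ and $a_{ji}$ by $u_{ij}^{-1}$, and it fixes the other arrows. The claim follows.
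\end{proof}

\begin{Proposition}\label{rigid}
Let $A$ and $A'$ be admissible of type $\mathcal K$, in the same case and with basic identity components. Then there is a graded isomorphism $A\cong A'$ which preserves the coordinates of the projective modules.
\end{Proposition}
\begin{proof}
Identify the irreducible characters of $A$ and $A'$ through their labels. The signs agree, since they are determined by the coordinates in Lemma~\ref{types}. By \eqref{center}, $\Z(A)=\Z(A')$ as graded algebras. This lattice is dual to $M$ with respect to both $s$ and $s'$. So the two forms differ by a central unit, and we may assume $s=s'$.

By Lemma~\ref{structure}, $E_{ij}=E'_{ij}$, and $\xi_{ij}$ and $\xi'_{ij}$ differ by a unit of this ring. Rescale the $a'_{ji}$ with $i<j$ to get $\xi_{ij}=\xi'_{ij}$. Next multiply $a'_{01}$ by a unit of $R$, and $a'_{10}$ by its inverse, such that $a_{01}a_{12}a_{20}$ and $a'_{01}a'_{12}a'_{20}$ have the same value at $\St$.

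In each simple component of $K\Lambda$, these data determine the arrows up to conjugation by a diagonal matrix. So $e_i\mapsto e_i'$, $a_{ij}\mapsto a'_{ij}$ defines an isomorphism $\Lambda\to\Lambda'$ which preserves the characters, and hence $\zeta_0$. In case (aa) we are done by \eqref{split}.

Now assume case (ab), and identify $\Lambda'$ with $\Lambda$. Write $\Gamma=\Lambda\oplus\Lambda g$ and $\Gamma'=\Lambda\oplus\Lambda g'$ with homogeneous units $g$ and $g'$. By Lemma~\ref{structure}(iv) we may assume that both induce the same automorphism $\sigma$ of $\Lambda$, and that $\sigma$ fixes $e_0$ and interchanges $e_1$ and $e_2$. Then $g'^2=wg^2$ for a $\sigma$-invariant $w\in\Z(\Lambda)^\times$. Multiplying $g'$ by $v\in\Z(\Lambda)^\times$ multiplies $w$ by $v\sigma(v)$. By \eqref{split}, it suffices to reach $w=1$ in this way.

\textbf{The $\sigma$-stable characters.}
These form the set $I:=\{\alpha_0\}\cup I_{12}$. For each of them fix the label of one extension to $\Gamma$ and $\Gamma'$. By Schur's lemma there is $v\in K^I$ with $v^2=w|_I$ and $\chi(ag')=v(\chi)\chi(ag)$ for all $a\in\Lambda$ and $\chi\in I$. The lattice $N:=\tr(\Lambda g)\subseteq K^I$ is determined by the part of $M$ of degree $yQ$. It is thus the same for $A'$, and so $vN=N$.

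Only $e_0\Lambda e_0g$, $e_1\Lambda e_2g$ and $e_2\Lambda e_1g$ contribute to $N$, and the last two are conjugate under $g$. The vector $n_0:=\tr(e_0g)$ has unit entries at $\alpha_0$ and $\St$ and vanishes elsewhere. The vector $n_1:=\tr(a_{12}g)$ is supported on $I_{12}$, and $n_1^2$ equals $\xi_{12}$ up to units. Since $e_0\Lambda e_0=Re_0+E_{01}\xi_{01}e_0+E_{02}\xi_{02}e_0$, we get
\[N=Rn_0+2^{d-1}R\varepsilon_{\St}+E_{12}n_1.\]
By Lemma~\ref{structure}(i), $E_{12}\xi_{12}\cap K\varepsilon_{\St}=2^dR\varepsilon_{\St}$. As $\nu(t_{12})=2$ and $\nu(n_1(\St))=1$, this gives
\begin{equation}\label{axis}
E_{12}n_1\cap K\varepsilon_{\St}=2^{d-1}R\varepsilon_{\St},\qquad N=Rn_0\oplus E_{12}n_1.
\end{equation}

The vectors of $N$ which vanish at $\alpha_0$ form $E_{12}n_1$. So $v|_{I_{12}}\in E_{12}$, and some $v_1\in\Z(\Lambda)$ agrees with $v$ on $I_{12}$. Put $r:=(v-v_1)(\alpha_0)$. Then
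\[rn_0-(v-v_1)n_0=rn_0(\St)\varepsilon_{\St}\in N,\]
and \eqref{axis} yields $\nu(r)\ge d-1$. Adding a multiple of $\mu_{01}$ to $v_1$, we find an element of $\Z(\Lambda)$ which restricts to $v$. It is a unit, because $\Z(\Lambda)$ is local. After dividing $g'$ by it, we have $w|_I=1$ and $\tr(ag)=\tr(ag')$ in $M$ for all $a\in\Lambda$.

\textbf{The remaining characters.}
Choose $a\in\Lambda$ with $\tr(ag)=\tr(ag')=d^y$. Since $(ag')^2=w(ag)^2$, condition (A4) for $A$ and $A'$ gives $(w-1)p\in2M$. The column $(w-1)p/2$ has the value $w(\beta_1)-1$ on all $\lambda^j*\psi_1$ and vanishes elsewhere. As $s$ is integral on $M$, we obtain $\tilde s_{\beta_1}(w(\beta_1)-1)\in R$.

Hence $v_2:=1+(w(\beta_1)-1)\varepsilon_{\beta_1}$ lies in $\Z(\Lambda)^\times$. After dividing $w$ by $v_2\sigma(v_2)$, the function $w-1$ is supported on $\{\alpha_1,\alpha_2\}$. Then $v_3:=1+(w-1)e_1$ is a central unit of $\Lambda$, and $w=v_3\sigma(v_3)$.
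\end{proof}

\begin{Proposition}\label{tilt}
Admissible orders in the same case are derived equivalent. If they also have the same type, then they are Morita equivalent.
\end{Proposition}
\begin{proof}
Let $A$ have type $\mathcal A$ or $\mathcal B$, and put $P_i:=\Lambda e_i$. Lifts of the two arrows give a map $P_0\to P_1\oplus P_2$. Since there is no loop at $0$, every map from $P_0$ to $P_1$ or $P_2$ factors through it. Let $X_0$ be its cone. As $\Lambda$ is symmetric, $X:=X_0\oplus P_1\oplus P_2$ is a tilting complex. It is $W$-stable up to isomorphism.

Therefore $A\otimes_\Lambda X$ is a tilting complex for $A$, and $A^\dagger:=\End(A\otimes_\Lambda X)^{\mathrm{op}}$ is a crossed product of $\Lambda^\dagger:=\End(X)^{\mathrm{op}}$ with $W$ (see \cite{Marcus}). Here endomorphisms are taken in the homotopy category.

The alternating sum of the Hattori--Stallings traces is a graded isomorphism $A^\dagger/[A^\dagger,A^\dagger]\to A/[A,A]$. It transports signed characters and classes of projective modules, and it pulls $s$ back to a symmetrizing form of the order $A^\dagger$ (see \cite{EiseleLift}). It commutes with squaring modulo $2$, because
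\[\sum_{i,j}f_{ij}f_{ji}\equiv\Bigl(\sum_if_{ii}\Bigr)^2\pmod{2A+[A,A]}\]
for every square matrix $(f_{ij})$ over $A$. Quaternion type is invariant under derived equivalence. So $A^\dagger$ is admissible. The relation $[X_0]=[P_1]+[P_2]-[P_0]$ shows that it has type $\mathcal K$. The first claim now follows from Proposition~\ref{rigid}.

The map $P_1\oplus P_2\to X_0$ is the minimal right approximation of $X_0$ by sums of copies of $P_1$ and $P_2$, and its cone is $P_0[1]$. Hence $A$ is recovered, up to Morita equivalence, from the graded algebra $A^\dagger$ and the vertex belonging to $X_0$. The coordinates of this vertex depend only on the type of $A$. So the second claim also follows from Proposition~\ref{rigid}.
\end{proof}

\section{Products of involutions}

The \emph{type} of $B$ is the type of its source algebra. We now exclude type $\mathcal B$ for $n\ge5$. For quaternion defect groups, Macgregor does this by passing to the centralizer of the involution, using a theorem of Kessar and Linckelmann \cite{KL}. We follow the same plan, but we need a substitute for that theorem, since $D$ has noncentral involutions.

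Let $b$ be a $2$-block of a finite group $H$. For $b$-subsections $(a,e_a)$, $(a',e_{a'})$, $(c,e_c)$ whose first entries are involutions, put
\[[a,a',c]:=\frac{|H|}{|\C_H(a)||\C_H(a')||\C_H(c)|}\sum_{\chi\in\Irr(b)}\frac{\chi(ae_a)\chi(a'e_{a'})\chi(ce_c)}{\chi(1)}.\]
The next lemma is a version of Brauer's formula \cite{Brauer}.

\begin{Lemma}\label{count}
Let $\cI$ and $\cJ$ be $H$-stable sets of involutions, and let $C:=\C_H(c)$. Then
\[\sum_{a\in\cI,\ a'\in\cJ}[a,a',c]=\sum_{(a,f)}\frac{\dim K\C_C(a)f}{|\C_C(a)|^2}.\]
On the left, $a$ and $a'$ run through the $H$-classes of $b$-subsections with first entry in $\cI$ and $\cJ$ respectively. On the right, $(a,f)$ runs through the $C$-classes of $e_c$-subsections with $a\in\cI$ and $ac\in\cJ$.
\end{Lemma}
\begin{proof}
Identify a set with its sum in $KH$. By Brauer's second main theorem, $|C|$ times the left side is the coefficient of $1$ in $\cI\cJ ce_c$. The idempotent $e_c$ is supported on elements of odd order of $C$. So for a pair $a,a'$ contributing to this coefficient, $c$ is a power of $aa'$, and hence $a,a'\in C$. We may thus replace $\cI$ and $\cJ$ by their intersections with $C$. The coefficient then equals
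\[\frac1{|C|}\sum_{a\in\cI\cap C}\ \sum_{a'\in\cJ\cap C}\ \sum_{\eta\in\Irr(e_c)}\eta(a)\eta(a'c).\]
By block orthogonality, the inner sum vanishes unless $a'c$ is conjugate to $a$ in $C$. In that case it is $\sum_f\dim K\C_C(a)f$, taken over the blocks $f$ inducing to $e_c$.
\end{proof}

\begin{Lemma}\label{descent}
Let $n\ge5$, and let $B$ have type $\mathcal B$. Suppose that $Y:=Z\cap\Z(G)$ is a proper subgroup of $Z$. Choose $u\in Z$ such that $Y$ has index $2$ in $\langle u\rangle$. Then $b_u$ has type $\mathcal B$.
\end{Lemma}
\begin{proof}
We are in case (aa). Put $f_i:=\chi_i(1)$ and $g_i:=\chi_i(ub_u)$. Then $f_1+f_2=f_3+f_4=:f_0\ne0$ and $g_1+g_2=g_3+g_4=:g_0$. By Lemma~\ref{types}, type $\mathcal B$ is characterized by
\begin{equation}\label{neg}
f_1f_2<0\quad\text{and}\quad f_3f_4<0.
\end{equation}
In the coordinates of the degree column this reads $|c_0|<\bigl||c_1|-|c_2|\bigr|$, which is invariant under the isometries of $\cP$.

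The $\chi_i$ are $2$-rational, since they are distinguished by their rational values \eqref{values} together with their decomposition rows. So for $u=z^a$, the matrix in Step~4 of Proposition~\ref{table} is integral. The columns $\zeta^{-a}d^u_\varphi$ therefore form a basis of $\cP$ whose Gram matrix is the Cartan matrix of $b_u$. It follows that $b_u$ has type $\mathcal B$ if and only if the integers $g_i$ satisfy \eqref{neg}. They are not all zero, so it suffices to prove
\begin{equation}\label{prop}
g_1f_2=g_2f_1,\qquad g_3f_4=g_4f_3.
\end{equation}
Let $x_1:=x^{2^{n-3}}$ and $t:=x_1z_1$. The involutions $z_0$ and $t$ represent the $\cF$-classes of involutions.

\textbf{Case $Y=1$.}
Here $u=z_0$. Consider the class function which counts the factorizations of an element into a conjugate of $z_0$ and a conjugate of $t$. It is a positive multiple of $\sum_{\chi\in\Irr(G)}\chi(z_0)\chi(t)\chi/\chi(1)$.

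If the element has $2$-part $z_1$, then both factors invert $z_1$. So on the section of $z_1$ we may count factorizations with both factors in $\N_G(\langle z_1\rangle)\setminus\C_G(z_1)$. Since $z_1$ is not $\cF$-conjugate to its inverse, no element of this set stabilizes $b_{z_1}$. Hence the characters of $\N_G(\langle z_1\rangle)$ lying over $b_{z_1}$ vanish on this set. Brauer's second main theorem gives
\[\sum_{\chi\in\Irr(B)}\frac{\chi(z_0)\chi(t)}{\chi(1)}\,c(\chi)=0\qquad(c\in M_{z_1}).\]
If $z_0$ and $t$ are not conjugate in $G$, then $\chi(z_0)\chi(t)=\chi(z_0b_{z_0})\chi(tb_t)$. Otherwise it equals $(\chi(z_0b_{z_0})+\chi(tb_t))^2$. In the second situation the two squares cancel along the $\lambda$-orbits, since $\lambda(z_1)=-1$.

The mixed term, multiplied by $c(\chi)$, is $\lambda$-invariant and vanishes in odd levels. So its sum over level $0$ is zero. The column $d^t$ is constant and nonzero on $\chi_1,\dots,\chi_4$. Choose $c$ such that its coordinates in level $0$ are $(0,1,1)$ or $(0,1,-1)$. This gives \eqref{prop}.

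\textbf{Case $Y\ne1$.}
Let $\overline B$ be the block of $H:=G/Y$ dominated by $B$. Its fusion system is $\cF/Y$ on $\overline D=P\times Z/Y$, where $P:=QY/Y$ is dihedral. Let $s$ be the image of $x_1$, write $u$ also for the image of $u$, and put $v:=su$. The classes of involutions in $\cF/Y$ are represented by $s$, $u$ and $v$. The class of $s$ consists of all involutions of $P$. The blocks $\overline b_s$ and $\overline b_v$ are nilpotent with defect group $\overline D$.

For $w\in D$, the group $\C_G(w)/Y$ is normal of $2$-power index in $\C_H(\overline w)$. So on $\Irr(\overline B)$, the function $\chi\mapsto\chi(\overline w\,\overline b_{\overline w})$ is a positive multiple of $\chi\mapsto\chi(wb_w)$. The columns $d^s$ and $d^v$ of $\overline B$ both have norm $|\overline D|$. Hence \eqref{values} shows that $d^v(\chi)=\pm d^s(\chi)$ for all $\chi\in\Irr(\overline B)$. We claim that
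\begin{equation}\label{zero}
[s,u,u]=0.
\end{equation}
Let $\cI$ and $\cJ$ be the $H$-classes of $s$ and $u$.

Suppose first that $v\notin\cJ$, and apply Lemma~\ref{count} with $c=u$. The right side is empty. The action of $\Irr(\overline D/P)$ on $\Irr(\overline B)$ shows that $[a,a',u]=0$ unless $aa'u\in P$. So the left side is $[s,u,u]$ or $2[s,u,u]$, and \eqref{zero} holds.

Now let $v\in\cJ$. The involution $t$ maps to $v$ if $|Y|=2$, and to $s$ otherwise. No preimage of $u$ is an involution. Hence $|Y|\ge4$ and $\cI\ne\cJ$. Let $y_1,y_2$ represent the $P$-classes of noncentral involutions of $P$, and put
\[V_0:=\langle s,u\rangle,\qquad V_i:=\langle s,y_i\rangle,\qquad U_i:=\langle v,y_i\rangle,\qquad E_i:=\langle s,u,y_i\rangle\qquad(i=1,2).\]
If $V\le\overline D$ contains $s$ or $v$, then $\overline b_V$ is nilpotent. Let $\varphi_V$ be its Brauer character, and put
\[r(V):=\frac{\varphi_V(1)}{|\C_H(V)|},\qquad\Delta(V):=\frac{\dim K\C_H(V)\overline b_V}{|\C_H(V)|^2}=|\C_{\overline D}(V)|\,r(V)^2.\]
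We abbreviate $r(\langle s\rangle)$ and $r(\langle v\rangle)$ to $r(s)$ and $r(v)$. Lemma~\ref{count} yields
\begin{equation}\label{three}
\begin{aligned}{}
[s,u,u]+[s,v,u]&=\Delta(V_0),\\
[s,u,v]+[s,v,v]&=\Delta(V_0)+\Delta(U_1)+\Delta(U_2),\\
[s,s,s]&=\Delta(V_1)+\Delta(V_2).
\end{aligned}
\end{equation}

We also apply the lemma to the nilpotent blocks $\overline b_v$ and $\overline b_s$, which gives formulas of Brauer--Wielandt type. Up to a sign for each column, the generalized decomposition matrix of either block is the character table of $\overline D$. For $c\in\{y_i,y_iu\}$, the sum $\sum_{\eta\in\Irr(\overline D)}\eta(a)\eta(a')\eta(c)/\eta(1)$ equals $k:=|\overline D:\overline D'|$ if $aa'c\in\overline D'$, and it vanishes otherwise.

In $\C_H(v)$, take both sets equal to $\cI\cap\C_H(v)$, and take $c=y_i$. The nonzero terms on the left belong to $(s,y_i)$ and $(y_i,s)$. The terms on the right belong to $s$ and $sy_i$.

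In $\C_H(s)$, take the sets $(\cI\cap\C_H(s))\setminus\{s\}$ and $\cJ\cap\C_H(s)$, and take $c=y_iu$. The nonzero terms on the left belong to $(y_i,u)$ and $(y_i,v)$. The terms on the right belong to $y_i$ and $sy_i$. Note that $\langle s,y_iu\rangle$ is conjugate to $U_i$ in $\cF/Y$.

In both applications the right side is $2\Delta(E_i)>0$, and the two terms on the left have the same absolute value. Hence
\[k\,\frac{r(V_0)r(U_i)^2}{r(v)}=\Delta(E_i)=k\,\frac{r(V_0)r(V_i)r(U_i)}{r(s)}.\]
So $r(U_i)/r(V_i)=r(v)/r(s)$. Since $U_i$ and $V_i$ have the same centralizer in $\overline D$, and $d^v(\chi)^2=d^s(\chi)^2$, we obtain
\[[s,v,v]=\frac{r(v)^2}{r(s)^2}\,[s,s,s]=\Delta(U_1)+\Delta(U_2).\]
The first two equations of \eqref{three} now give \eqref{zero}.

It remains to evaluate \eqref{zero}. The column $d^{x_1}$ vanishes in odd levels. By \eqref{values}, the central character of $Y$ is constant on each even level, so $\Irr(\overline B)$ contains such a level entirely or not at all. It contains at least one, since $d^s\ne0$. On $\Irr(\overline B)$ the numbers $\chi(ub_u)$ are real, and $|\chi(ub_u)|^2d^{x_1}(\chi)/\chi(1)$ is $\lambda$-invariant. So \eqref{zero} says that the sum of this expression over level $0$ vanishes. Thus
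\[0=\sum_{i=1}^4\frac{g_i^2}{f_i}-\frac{2g_0^2}{f_0}=\frac{(g_1f_2-g_2f_1)^2}{f_0f_1f_2}+\frac{(g_3f_4-g_4f_3)^2}{f_0f_3f_4}.\]
By \eqref{neg}, the two denominators have the same sign. This proves \eqref{prop}.
\end{proof}

\section{The Morita equivalence classes}\label{last}

Let $2.\PGL(2,q)$ be the double cover of $\PGL(2,q)$ with quaternion Sylow $2$-subgroups. In the central products below, the subgroups of order $2$ are identified.

\begin{Theorem}\label{main}
Let $n\ge3$ and $m\ge2$, and let $B$ be a block with defect group $D_{2^n}\ast C_{2^m}$. Then $B$ is Morita equivalent over $R$ to the principal block of $H\ast C_{2^m}$ for exactly one row of the following table:
\[\begin{array}{l|l|c|c}
H&\text{conditions}&l(B)&\text{type}\\\hline
Q_{2^n}&&1&\text{nilpotent}\\
2.\PGL(2,q)&n\ge4,\ (q-1)_2=2^{n-2}&2&\mathcal A\\
2.\PGL(2,q)&n\ge4,\ (q+1)_2=2^{n-2}&2&\mathcal K\\
\SL(2,q)&(q-1)_2=2^{n-1}&3&\mathcal A\\
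\SL(2,q)&(q+1)_2=2^{n-1}&3&\mathcal K\\
2.A_7&n=4&3&\mathcal B
\end{array}\]
Each row occurs and gives one Morita equivalence class, independent of the prime power $q$. Two blocks with this defect group are derived equivalent over $R$ if and only if they have the same number of simple modules.
\end{Theorem}
\begin{proof}
A nilpotent block is Morita equivalent to $RD$ by \cite{PuigNil}. If $B$ is not nilpotent, then by Lemmas~\ref{adm} and~\ref{types} and Proposition~\ref{tilt} its Morita equivalence class is determined by $l(B)$ and the type. Its derived equivalence class is determined by $l(B)$ alone. Conversely, $l(B)$ is a derived invariant.

Suppose that $n\ge5$ and that $B$ has type $\mathcal B$, with $|G|$ minimal. By Lemma~\ref{descent}, $Z\le\Z(G)$. The block $\overline B$ of $G/Z$ dominated by $B$ has three simple modules and a dihedral defect group of order at least $16$. By Macgregor \cite[Theorem 2.1]{Macgregor}, such a block is Morita equivalent over $F$ to the principal block of some $\PSL(2,q)$. The Cartan matrix of $B$ is $2^m$ times that of $\overline B$. So it is the matrix of type $\mathcal A$ or $\mathcal K$, which is a contradiction.

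Prime powers $q$ as in the table exist by Dirichlet's theorem. In each row, $H\ast C_{2^m}$ has Sylow $2$-subgroup $D$. In the nonnilpotent rows, the Cartan matrix of its principal block is $2^m$ times that of the principal block of $\PGL(2,q)$, $\PSL(2,q)$ or $A_7$. The decomposition matrices of these blocks, listed in \cite{Macgregor}, give the stated types. Different rows have different Cartan matrices, even up to reordering. Hence they give different Morita equivalence classes.
\end{proof}

We close with three remarks. First, the Cartan matrix is a complete Morita invariant for blocks with defect group $D$. In particular, the classifications over $F$ and over $R$ coincide. The Cartan and decomposition matrices can be read off from Proposition~\ref{table}(i) and Lemma~\ref{types}. Second, the derived classification does not use the classification of finite simple groups, and neither does the Morita classification when $n\le4$ or $l(B)\le2$. Third, our argument does not control the sources of the bimodules, so it does not classify the source algebras as interior $D$-algebras.

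\end{document}
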